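\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the FPTAS for Counting Monotone CNF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Lu gave a deterministic fully polynomial-time approximation scheme (FPTAS) for the number of
solutions of a monotone CNF formula in which no variable lies in more than $5$ clauses, with no restriction
on the width of the clauses. We give a short, self-contained proof of their theorem.

The known proofs expand a whole clause in one step, and must then bound a decay rate over all combinations of
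clause widths. We take one variable out of a clause at a time, and observe that multiplying two marginal
probabilities is itself a strict contraction. The width then plays no part in the analysis, which comes down
to one factorization and one use each of the Cauchy--Schwarz and AM--GM inequalities. The same argument
recovers the weighted version of Lu, Yang and Zhang, up to the uniqueness threshold.
\end{abstract}

\section{Introduction}
We consider the problem of counting the satisfying assignments of a monotone CNF formula, that is, a CNF
formula without negations. This is the same as counting set covers, or independent sets in a hypergraph.
An FPTAS for the problem is a deterministic algorithm which takes a formula with $Z$ solutions and a
parameter $0<\eps<1$, and returns a number between $(1-\eps)Z$ and $(1+\eps)Z$ in time polynomial in
$1/\eps$ and the size of the formula.

If six occurrences of a variable are allowed, no such algorithm exists unless NP${}={}$RP, already for
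clauses of width two~\cite{Sly10}. Liu and Lu settled the remaining cases, and the purpose of this paper is
to give a simpler proof of their main theorem.

\begin{theorem}[Liu and Lu~\cite{LL15}]\label{thm:main}
Counting the satisfying assignments of monotone CNF formulas with at most $5$ occurrences of each variable,
and with clauses of arbitrary width, admits an FPTAS.
\end{theorem}

The difficulty comes from the wide clauses. In the recursion of~\cite{LL15}, a variable lying in clauses of
widths $w_1+1,\dots,w_d+1$ has $w_1+\dots+w_d$ children. One must show that errors contract for every choice
of the $w_j$. To keep the computation tree small, one must also show that they contract faster through wide
clauses, and cut those clauses off earlier. The original proof does this with Karamata's inequality, a
sub-additivity argument and several pages of numerical cases. The simplest proof known to us is that of Lu,
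Yang and Zhang~\cite{LYZ16}. It retains Karamata's inequality and a width-dependent truncation. It then
multiplies the decay rate by a small power of the width, differentiates with respect to the width to show
that graphs are the worst case, and ends with the analysis for graphs.

We avoid these steps by using a finer recursion. The quantity we compute is the probability that a random
solution violates one additional clause. If that clause has several variables, the probability is a product
of two probabilities of the same kind. If it has a single variable, the probability is given by the familiar
recursion for graphs. So every node of the computation tree has at most four children, the root included,
and the tree can be cut at a uniform depth. A wide clause becomes a long chain of products.

For this to work, each product must reduce the error by a constant factor, since we charge it a full level of
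depth. This is our key observation (Claim~\ref{claim:product}). With the error measured in the usual way for
the hardcore model, multiplying the probabilities $a^2$ and $b^2$ scales it by at most
\[
\frac{a+b}{1+ab},
\]
which is bounded away from $1$ because $a^2,b^2\le\frac12$. The only other estimate we need is the one for
graphs (Claim~\ref{claim:variable}), which comes down to $3^5<4^4$.

Nothing is lost by the simplification. For $n$ variables the algorithm uses $O(n^2(n/\eps)^{110})$
operations, while the corresponding exponent in~\cite{LL15} is $\log_{1/0.981}16>144$. The proof also gives
the sharp weighted result of~\cite{LYZ16} after a change of constants, as we check in
Section~\ref{sec:weighted}. We do not revisit the results of~\cite{LL15} on hypergraph matchings and hardness.

\subsection*{Related Work}
Counting by correlation decay goes back to Weitz~\cite{Weitz06} and to Bandyopadhyay and
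Gamarnik~\cite{BG08}. Width-dependent truncation follows an idea of Li, Lu and Yin~\cite{LLY12}.
Bez\'akov\'a et al.~\cite{BGGGS19} go beyond five occurrences when there is a lower bound on the width.
Bencs and Buys~\cite{BB23} obtain Theorem~\ref{thm:main} for bounded width from a zero-free region of the
independence polynomial. Their regions are invariant under a recursion that multiplies marginals, and this
invariance is a relative of our Claim~\ref{claim:product}.

Several of our ingredients are borrowed. The recursion is that of~\cite{LL15}, broken into smaller steps.
Our measure of error is the derivative form of the potential $\sinh^{-1}\sqrt{R}$, used for graphs
in~\cite{LLY13} and for hypergraphs in~\cite{LL15,LYZ16}. Differentiating with respect to the values at the
leaves is standard; see~\cite{Weitz06,BGGGS19}. Claim~\ref{claim:variable} is the known contraction for
graphs~\cite{LLY13}, and a similar AM--GM argument is given by Chen and Jiang~\cite{CJ25}. Adding clauses one
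at a time is familiar from the Lov\'asz local lemma, and is used for counting in~\cite{LWYZZ26}. Our
contribution is to use the contraction of a single product in place of the whole analysis of widths. The
proofs below do not rely on any of these papers.

\section{Preliminary}
Fix an ordered set $V$ of $n$ Boolean variables. A \emph{clause} is a nonempty subset of $V$, and it is
satisfied when at least one of its variables is $1$. (An input with an empty clause has no solutions, so we
may ignore such inputs.)

\begin{definition}
A \emph{monotone CNF formula} is a finite list of clauses, possibly with repetitions. It is
\emph{read-$d$} if every variable belongs to at most $d$ entries of the list.
\end{definition}

We write $C+c$ for the formula $C$ with the clause $c$ appended, and $c-x$ for $c\setminus\set{x}$. Let
$Z(C)$ be the number of solutions of $C$ in $\set{0,1}^V$, and let $\mathbb{P}_C$ be the uniform distribution
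on them. The set $V$ stays fixed even when some variables do not occur in $C$. Note that $Z(C)\ge1$, as the
all-one assignment is a solution. For a clause $c$, define
\[
q(C,c)\triangleq\mathbb{P}_C(\text{every variable of $c$ is $0$}).
\]
Changing one chosen variable of $c$ from $0$ to $1$ maps solutions injectively to solutions, so
$0\le q(C,c)\le\frac12$. By definition,
\begin{equation}\label{eq:add}
Z(C+c)=Z(C)\,\bigl(1-q(C,c)\bigr).
\end{equation}
We call the pair $(C,c)$ an \emph{instance} if $C+c$ is read-$5$.

\section{The Algorithm}
By \eqref{eq:add}, it is enough to estimate $q(C,c)$ for instances $(C,c)$.

\subsection{Recursion}
Let $(C,c)$ be an instance, let $x$ be the first variable of $c$, and let $c_1,\dots,c_d$ be the clauses of
$C$ that contain $x$. Since $c$ takes up one occurrence of $x$, we have $d\le4$. When no $c_j$ equals
$\set{x}$, let $C_0$ be $C$ with $c_1,\dots,c_d$ deleted, and put
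\[
C_j\triangleq C_{j-1}+(c_j-x)\qquad(1\le j\le d).
\]
Thus $C_0$ is the result of pinning $x$ to $1$, and $C_d$ is the result of pinning $x$ to $0$. We give
$(C,c)$ a list of \emph{children} and a function $f$, with one argument per child, by the first of the
following rules that applies.
\begin{itemize}
\item \emph{Zero rule.} If some $c_j$ equals $\set{x}$, there are no children and $f=0$.
\item \emph{Product rule.} If $\abs{c}\ge2$, the children are $(C,\set{x})$ and $(C_d,\,c-x)$, and
\[f(p_1,p_2)=p_1p_2.\]
\item \emph{Variable rule.} If $c=\set{x}$, the children are $(C_{j-1},\,c_j-x)$ for $1\le j\le d$, and
\[f(p_1,\dots,p_d)=\frac{R}{1+R},\qquad\text{where } R=\prod_{j=1}^d(1-p_j).\]
\end{itemize}
An empty product is $1$. In each case $f$ takes values in $[0,\frac12]$ when its arguments do.

\begin{lemma}\label{lem:rec}
The children of an instance $(C,c)$ are instances, and $q(C,c)$ equals $f$ evaluated at the values of $q$ on
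the children.
\end{lemma}
\begin{proof}
For each child $(C',c')$, the formula $C'+c'$ arises from $C+c$ by deleting, shrinking and reordering
clauses, and no clause becomes empty. So it is read-$5$.

Under the zero rule, $x$ is $1$ in every solution, so $q(C,c)=0$. Otherwise, $C$ is equivalent to $C_0$ when
$x=1$ and to $C_d$ when $x=0$, and neither $C_0$ nor $C_d$ mentions $x$. Hence, conditioned on $x=0$, the
remaining variables are distributed as under $\mathbb{P}_{C_d}$, which gives the product rule. Also $C$ has
$Z(C_0)/2$ solutions with $x=1$ and $Z(C_d)/2$ solutions with $x=0$. By \eqref{eq:add},
\[
\frac{\mathbb{P}_C(x=0)}{\mathbb{P}_C(x=1)}=\frac{Z(C_d)}{Z(C_0)}
=\prod_{j=1}^d\bigl(1-q(C_{j-1},\,c_j-x)\bigr),
\]
which gives the variable rule.
\end{proof}

\subsection{Truncated Computation Tree}
We run the recursion for $L$ levels and then guess $0$. Formally, $q(C,c,0)\triangleq0$, and for $L\ge1$ the
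number $q(C,c,L)$ is $f$ evaluated at the numbers $q(C',c',L-1)$, where $(C',c')$ runs over the children.
Each node has at most four children, so the computation tree has $O(4^L)$ nodes, whatever the widths of the
clauses. The following lemma is proved in Section~\ref{sec:decay}.

\begin{lemma}[Correlation decay]\label{lem:decay}
Let $\alpha=\sqrt{499/512}$. For every instance $(C,c)$ and every integer $L\ge0$,
\[
\abs{\ln\bigl(1-q(C,c,L)\bigr)-\ln\bigl(1-q(C,c)\bigr)}\le2\alpha^L .
\]
\end{lemma}

\subsection{Counting Algorithm}
Let $C$ be a read-$5$ formula with clauses $e_1,\dots,e_m$, so that $m\le5n$. Let $C^{k}$ consist of the
clauses before $e_k$. Each $(C^k,e_k)$ is an instance, and \eqref{eq:add} gives
\[
Z(C)=2^n\prod_{k=1}^m\bigl(1-q(C^k,e_k)\bigr).
\qquad\text{We output}\qquad
Z(C,L)\triangleq2^n\prod_{k=1}^m\bigl(1-q(C^k,e_k,L)\bigr).
\]
Theorem~\ref{thm:main} is contained in the next statement.

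\begin{theorem}\label{thm:count}
Let $0<\eps<1$, and let $L$ be the least integer with $\alpha^L\le\eps/(20n)$. Then $Z(C,L)$ lies between
$(1-\eps)Z(C)$ and $(1+\eps)Z(C)$. It can be computed exactly with $O(n^2(n/\eps)^{110})$ operations on
numbers of polynomial length.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:decay}, $\abs{\ln Z(C,L)-\ln Z(C)}\le2m\alpha^L\le\eps/2$. The first assertion follows
because $1-\eps\le e^{-\eps/2}$ and $e^{\eps/2}\le1+\eps$.

There are $m$ trees with $O(4^L)$ nodes each, and a node costs $O(n)$ operations. Since
$\ln(512/499)\ge13/512$, we have $\log_{1/\alpha}4<110$, so $4^L=O((n/\eps)^{110})$. Finally, the value at a
node is a fraction whose denominator is at most twice the product of the denominators at its children. So a
tree with $N$ nodes involves only numbers of $O(N)$ bits.
\end{proof}

\section{Correlation Decay}\label{sec:decay}
To prove Lemma~\ref{lem:decay}, we move the values at depth $L$ continuously from our guess to the truth, and
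bound the speed at which each node of the tree moves. Call a differentiable function
$p:[0,1]\to[0,\frac12]$ \emph{$K$-slow} if
\[
\abs{p'}\le K\,(1-p)\sqrt{p}\qquad\text{on }[0,1].
\]
We show that the product rule and the variable rule both improve $K$ by the factor $\alpha$.

\begin{claim}[Product rule]\label{claim:product}
If $p_1$ and $p_2$ are $K$-slow, then $p=p_1p_2$ is $\alpha K$-slow.
\end{claim}
\begin{proof}
Put $a=\sqrt{p_1}$ and $b=\sqrt{p_2}$. Then
\[
\abs{p'}\le K\bigl(a(1-a^2)\,b^2+a^2\,b(1-b^2)\bigr)
=K\,ab\,(1-ab)(a+b)
=\frac{a+b}{1+ab}\cdot K(1-p)\sqrt p .
\]
Since $a^2,b^2\le\frac12$,
\[
\Bigl(\frac{a+b}{1+ab}\Bigr)^2=1-\frac{(1-a^2)(1-b^2)}{(1+ab)^2}\le1-\frac{1/4}{9/4}=\frac89<\alpha^2 .
\qedhere
\]
\end{proof}

\begin{claim}[Variable rule]\label{claim:variable}
If $d\le4$, the functions $p_1,\dots,p_d$ are $K$-slow, and $R=\prod_j(1-p_j)$, then $p=R/(1+R)$ is
$\alpha K$-slow.
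\end{claim}
\begin{proof}
By adding zero functions we may assume $d=4$. Put $s=\sum_jp_j$. We have $p'=p(1-p)R'/R$ and
$R'/R=-\sum_jp_j'/(1-p_j)$, so by the Cauchy--Schwarz inequality,
\[
\abs{p'}\le K\,p(1-p)\sum_{j=1}^4\sqrt{p_j}\le\sqrt{4sp}\cdot K(1-p)\sqrt p .
\]
It remains to show that $4sp\le\alpha^2$. The five numbers $4s-1,\ 4-4p_1,\ \dots,\ 4-4p_4$ have sum $15$,
and the last four are positive. Therefore their product satisfies
\[
4^4\,(4s-1)R\le3^5 ,
\]
trivially if $4s-1\le0$, and by the AM--GM inequality otherwise. As $R\le1$,
\[
4sp=\frac{R+(4s-1)R}{1+R}\le\frac{R+243/256}{1+R}=1-\frac{13/256}{1+R}\le\frac{499}{512}=\alpha^2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
For $t\in[0,1]$, define $Q_{C,c,L}(t)$ by the same recursion as $q(C,c,L)$, but starting from
\[
Q_{C,c,0}(t)\triangleq t^2\,q(C,c).
\]
These are differentiable functions with values in $[0,\frac12]$. We have $Q_{C,c,L}(0)=q(C,c,L)$ by
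definition, and $Q_{C,c,L}(1)=q(C,c)$ by Lemma~\ref{lem:rec} and induction on $L$.

We show by induction on $L$ that $Q=Q_{C,c,L}$ is $2\sqrt2\,\alpha^L$-slow for every instance $(C,c)$. For
$L=0$,
\[
\abs{Q'}=2\sqrt{q(C,c)}\,\sqrt Q\le\sqrt2\,\sqrt Q\le2\sqrt2\,(1-Q)\sqrt Q .
\]
For $L\ge1$, the zero rule gives $Q=0$, and the other two rules are covered by Claims~\ref{claim:product}
and~\ref{claim:variable}. Consequently
\[
\abs{\frac{\mathrm d}{\mathrm dt}\ln(1-Q)}=\frac{\abs{Q'}}{1-Q}\le2\sqrt2\,\alpha^L\sqrt Q\le2\alpha^L ,
\]
and the lemma follows by integrating over $[0,1]$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Weighted Counting}\label{sec:weighted}
Give an assignment with $k$ zeros the weight $\lambda^k$, and let $Z_\lambda(C)$ be the total weight of the
solutions of $C$. This is the partition function of the hardcore model on a hypergraph. The proof above
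extends to the whole uniqueness range.

\begin{theorem}[Lu, Yang and Zhang~\cite{LYZ16}]
Fix an integer $\Delta\ge3$ and a rational $\lambda$ with
$0<\lambda<\lambda_c\triangleq(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. Then $Z_\lambda(C)$ admits an FPTAS
on read-$\Delta$ monotone CNF formulas.
\end{theorem}
\begin{proof}
Put $D=\Delta-1$, $\beta=\lambda/(1+\lambda)$ and $\theta=\lambda/\lambda_c<1$. Replace $Z$ by $Z_\lambda$,
read-$5$ by read-$\Delta$, and $[0,\frac12]$ by $[0,\beta]$, and let $\mathbb{P}_C$ be proportional to
weight. Then \eqref{eq:add} still holds, the formula with no clauses has total weight $(1+\lambda)^n$, and the
injection that changes a $0$ to a $1$ gives $q\le\beta$. In Lemma~\ref{lem:rec}, the solutions with $x=1$ and
with $x=0$ have total weights $Z_\lambda(C_0)/(1+\lambda)$ and $\lambda Z_\lambda(C_d)/(1+\lambda)$. So the
variable rule now has $R=\lambda\prod_{j=1}^d(1-p_j)\le\lambda$ with $d\le D$, and all rules preserve
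$[0,\beta]$.

In Claim~\ref{claim:product}, the square of the contraction factor is at most
\[
1-\frac{(1-\beta)^2}{(1+\beta)^2}<1 .
\]
In Claim~\ref{claim:variable}, we pad to $d=D$, and the square of the factor is at most $Dsp$. The $D+1$
numbers $Ds-1,\ D-Dp_1,\ \dots,\ D-Dp_D$ have mean $D-1$, so the same argument gives
$(Ds-1)R\le\lambda(D-1)^{D+1}/D^D=\theta$. Hence
\[
Dsp\le\frac{R+\theta}{1+R}\le1-\frac{1-\theta}{1+\lambda}<1 .
\]
Let $\alpha^2$ be the larger of these two bounds. The function $t^2q(C,c)$ is $2(1+\lambda)$-slow, so
Lemma~\ref{lem:decay} holds with the bound $2(1+\lambda)\alpha^L$. There are at most $\Delta n$ clauses, so a
depth $L=O(\log(n/\eps))$ suffices. Each tree has $O(D^L)$ nodes, and its values have $O(D^L)$ bits, as in the
proof of Theorem~\ref{thm:count}.
\end{proof}

\end{document}
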